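\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{An optimal error term in the counting version of\\ Petersen's $2$-factor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee recently showed that an $n$-vertex $2r$-regular simple graph has $\left((1+o_r(1))\frac{2r}{e}\right)^n$ distinct $2$-factors. We prove the lower bound $\left(e^{-C/r}\,\frac{2r}{e}\right)^n$ with an absolute constant $C$, and we show that the order $1/r$ of this error term is best possible. The bound extends to factors of any fixed even degree and to multigraphs with edge multiplicities $o(r)$. For arbitrary multigraphs even the main term fails, which disproves a conjecture of Lee.
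\end{abstract}

\section{Introduction}\label{sec:intro}

By Petersen's theorem~\cite{Petersen}, the edges of a $2r$-regular multigraph can be partitioned into $2$-factors. Let $\calF_k(G)$ denote the set of $k$-factors of $G$. Lee~\cite{Lee} proved that
\begin{equation}\label{eq:Lee}
 |\calF_2(G)|=\left((1+o_r(1))\frac{2r}{e}\right)^n
\end{equation}
for every $n$-vertex $2r$-regular simple graph $G$. The upper bound follows from Br\'egman's inequality~\cite{Bregman}, which gives $|\calF_2(G)|\le((2r)!)^{n/2r}$ and hence an error term $O(\log r/r)$. The lower bound is the difficult half, and no rate of convergence is given for it in~\cite{Lee}.

Much more precise counts are known for special graphs. Robalewska~\cite{Robalewska} treated $2$-factors of random regular graphs, Adler and Haber~\cite{Adler-Haber} extended her result to $k$-factors, and Isaev and McKay~\cite{Isaev-McKay} treated dense expanders that are far from bipartite. For perfect matchings of $r$-regular bipartite graphs, Schrijver's theorem~\cite{Schrijver} determines the worst case, which differs from the main term by a factor $1+\Theta(1/r)$ per vertex.

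Our main result reaches this order of accuracy for $2$-factors, with no assumption of randomness, expansion or bipartiteness. All logarithms are natural.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item[(1)] Every $n$-vertex $2r$-regular simple graph $G$ satisfies
\[
 |\calF_2(G)|\ge\left(e^{-C/r}\,\frac{2r}{e}\right)^n .
\]
\item[(2)] Let $c_0=(2\log 2-1)/8>0$. For every large $r$, there are $2r$-regular simple graphs $G$ of arbitrarily large order $n$ with
\[
 |\calF_2(G)|\le\left(e^{-(c_0-o_r(1))/r}\,\frac{2r}{e}\right)^n .
\]
\end{enumerate}
\end{theorem}

Thus the infimum of $|\calF_2(G)|^{1/n}$ over $2r$-regular simple graphs is $2r/e-\Theta(1)$ for large $r$, where \eqref{eq:Lee} gives $2r/e+o(r)$. In particular, $(2r/e)^n$ itself is not a lower bound. We do not determine the best constant $C$; see Section~\ref{sec:concluding}.

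Part~(1) is a special case of the next theorem. Throughout, multigraphs have no loops and parallel edges are distinguishable.

\begin{theorem}\label{thm:general}
For every even $k\ge2$ there is a constant $C_k$ with the following property. If $d\ge k$ is even and $G$ is an $n$-vertex $d$-regular multigraph with edge multiplicities at most $\mu$, then
\[
 |\calF_k(G)|\ge\left(e^{-C_k\mu/d}\,\frac{(kd/e)^{k/2}}{k!}\right)^n .
\]
\end{theorem}

The main term agrees with the count for random regular graphs~\cite{Adler-Haber} up to a factor $1+O_k(1/d)$ per vertex, so it cannot be increased. Lee~\cite[Conjecture~5.2]{Lee} conjectured that the lower bound in \eqref{eq:Lee} holds for all $2r$-regular multigraphs. Theorem~\ref{thm:general} confirms this when $\mu=o(r)$. The conjecture is false in general, as $1/\sqrt2<2/e$ and we have the following.

\begin{proposition}\label{prop:counter}
For every even $r$ and every sufficiently large $n$, some $n$-vertex $2r$-regular multigraph has at most $(r/\sqrt2)^n$ distinct $2$-factors.
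\end{proposition}

Removing $2$-factors one at a time and multiplying the bounds of Theorem~\ref{thm:main}(1) for the degrees $2r,2r-2,\dots,2$, we also obtain an explicit error term in the lower bound of~\cite[Corollary~1.2]{Lee}.

\begin{corollary}
Every $n$-vertex $2r$-regular simple graph has at least $\left(e^{-O(\log(2r)/r)}\,\frac{2r}{e^2}\right)^{rn}$ ordered $2$-factorizations.
\end{corollary}

The proof in~\cite{Lee} counts oriented $2$-factors. Already for $K_{2r+1}$ these outnumber the $2$-factors by a factor of order $\sqrt r$, which is $1+\Theta(\log r/r)$ per vertex. We therefore use no orientations. We split vertices to turn factors into perfect matchings of a graph that need not be bipartite, and we bound the entropy of those matchings directly.

\section{Entropy inequalities}\label{sec:entropy}

Let $V$ be a set of even size $m$. For a weighting $x$ of the pairs in $V$, let $x(U,U')$ be the total weight between disjoint sets $U$ and $U'$, and put $x(\partial U)=x(U,V\setminus U)$. Let $\calP(V)$ be the convex hull of the perfect matchings of the complete graph on $V$. By Edmonds' theorem~\cite{Edmonds}, $\calP(V)$ consists of all $x\ge0$ such that $x(\partial U)\ge1$ whenever $|U|$ is odd, with equality when $|U|=1$. An odd set $U$ is \emph{tight} if $x(\partial U)=1$.

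For $x\in\calP(V)$, let $H(x)$ be the largest entropy of a random perfect matching that contains each pair $e$ with probability $x_e$, and put
\[
 S(x)=\sum_e x_e\log\frac1{x_e},\qquad \Delta(x)=H(x)-S(x).
\]
The function $H$ is concave on a polytope, and hence lower semicontinuous~\cite[Theorem~10.2]{Rockafellar}. Let $h$ be the binary entropy function. For a fixed pair $e$, the function $H(x)-h(x_e)$ is also concave, because it is the largest conditional entropy of the matching given whether it contains $e$.

\begin{lemma}\label{lem:tight}
Let $U$ be tight for $x\in\calP(V)$. Obtain $x^1$ and $x^2$ by contracting $V\setminus U$ and $U$, respectively, to one vertex and adding the weights of parallel pairs. Then $x^1$ and $x^2$ lie in their perfect matching polytopes, and $\Delta(x)\ge\Delta(x^1)+\Delta(x^2)$.
\end{lemma}

\begin{proof}
The first assertion follows from Edmonds' theorem. Choose a random pair $\mathbf{uw}$ with $\mathbf u\in U$ and $\mathbf w\notin U$ according to $x$. Given this pair, independently sample optimal matchings for $x^1$ and $x^2$, conditioned on matching the new vertex to $\mathbf u$ and to $\mathbf w$, respectively. Gluing them gives a perfect matching with marginals $x$ and entropy $H(x^1)+H(x^2)-I$, where $I$ is the mutual information of $\mathbf u$ and $\mathbf w$. We also have $S(x)=S(x^1)+S(x^2)-I$.
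\end{proof}

The next lemma is a weak form of a recent theorem of OpenAI~\cite{OpenAI}, which settled a conjecture of Anari, Oveis Gharan and Vinzant. We include a short proof. Its last step, a comparison of a covariance trace with the dimension of a face, is the method of~\cite{OpenAI}.

\begin{lemma}\label{lem:crude}
Every $x\in\calP(V)$ satisfies $H(x)\ge S(x)-3m$.
\end{lemma}

\begin{proof}
The case $m=2$ is trivial. Put $B(x)=-\sum_e(1-x_e)\log(1-x_e)$, so that $B(x)\le m/2$. We show by induction that $\Delta+2B\ge-2(m-4)$ for $m\ge4$. Let $x$ minimize $\Delta+2B$. If some $x_e=1$, then either $m=4$ and $\Delta(x)=B(x)=0$, or we delete the ends of $e$ and use induction. If some $U$ with $3\le|U|\le m-3$ is tight, we use Lemma~\ref{lem:tight}. The pairs at a new vertex contribute at most $1$ to $B$, so $B(x^1)+B(x^2)\le B(x)+2$. Induction then gives $\Delta(x)+2B(x)\ge-2(m+2-8)-4=-2(m-4)$.

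Otherwise, let $E$ be the support of $x$. Then $x$ is relatively interior to a face of dimension $D\ge|E|-m$. The optimal distributions on the relative interior of this face form an exponential family. Hence $H$ is smooth there, with Hessian $-\Sigma^{-1}$ on the direction space of the face, where $\Sigma$ is the covariance matrix of the edge indicators. By minimality, the form
\[
 -\Sigma^{-1}+\operatorname{diag}\Bigl(\frac1{x_e}-\frac2{1-x_e}\Bigr)
\]
is positive semidefinite on that space. But $\Sigma_{ee}=x_e(1-x_e)$, so its trace against $\Sigma$ is $-D+\sum_{e\in E}(1-3x_e)\le-m/2$. This is a contradiction.
\end{proof}

\section{Perfect matchings with small marginals}\label{sec:small}

Our main tool replaces the constant $3$ in Lemma~\ref{lem:crude} by the correct value $1/2$, up to an error proportional to the largest marginal.

\begin{theorem}\label{thm:entropy}
There is an absolute constant $C$ such that, if $x\in\calP(V)$ and $x_e\le\tau$ for all $e$, then
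\[
 H(x)\ge S(x)-\frac m2-C\tau m .
\]
\end{theorem}

The expression $S(x)-m/2$ appears in the work of Cuckler and Kahn~\cite{Cuckler-Kahn} on Dirac graphs, and Friedland~\cite{Friedland} discusses the problem of bounds of this type for nonbipartite regular graphs.

We argue by induction, forcing one edge into the matching at each step. (Dong and Jain~\cite{Dong-Jain} use an induction of this kind for upper bounds in bipartite graphs.) After an edge is forced, the other weights must be rerouted. On average over the edge, the cost of rerouting is cancelled by a second-order gain, through an analogue of Foster's identity for electrical networks~\cite{Foster}. This cancellation prevents a loss of a factor $\log(1/\tau)$ in the error term. A penalty function pays for weights that grow too fast, and a constant bonus pays for odd sets that become tight.

In this section, the constants implicit in $O(\cdot)$ are absolute.

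\subsection{Rerouting the weights around an edge}

A \emph{network} is a finite simple graph with positive edge weights $x_f$ and positive weighted degrees $\rho_v$. Fix a sign $\pm$, and orient the edges arbitrarily. For a real function $\phi$ on the vertices, put
\[
 \nabla_{vw}\phi=\phi_v\pm\phi_w,\qquad \calE(\phi)=\sum_fx_f(\nabla_f\phi)^2,\qquad (P\phi)_v=\sum_w\frac{x_{vw}}{\rho_v}\phi_w .
\]
The operator $P$ is self-adjoint for the inner product weighted by $\rho$, its spectrum lies in $[-1,1]$, and $\calE(\phi)=\langle\phi,(I\pm P)\phi\rangle$. Take an eigenbasis of $P$ that is orthogonal for this inner product, discard the members with $\calE=0$, and normalize the remaining ones $\phi^i$ by $\calE(\phi^i)=1$. Let $\theta_i$ be their eigenvalues, and define
\[
 T(e,f)=\sum_i\theta_i\nabla_e\phi^i\,\nabla_f\phi^i,\qquad
 \Gamma_e=\sum_fx_fT(e,f)^2,\qquad
 \gamma_v=4\max_w\frac{x_{vw}}{\rho_w}+2\sum_wx_{vw}\Gamma_{vw}.
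\]
Given numbers $\beta_f\in[0,1]$, we also put
\[
 \Gamma^\beta_e=\sum_fx_f(1+\beta_f)T(e,f)^2,\qquad \calE^\beta(\phi)=\sum_f\frac{x_f}{1+\beta_f}(\nabla_f\phi)^2 .
\]
Note that $\Gamma_e\le\Gamma_e^\beta\le2\Gamma_e$.

\begin{lemma}\label{lem:spectral}
For either sign, the following hold.
\begin{enumerate}
\item[(a)] $\sum_ex_e\Gamma_e\le\tr P^2=2\sum_{vw}x_{vw}^2/(\rho_v\rho_w)$, and $\sum_ex_e\Gamma_e^\beta=\sum_fx_f(1+\beta_f)\Gamma_f$.
\item[(b)] $(\nabla_eP\phi)^2\le\Gamma_e\calE(\phi)$ and $(\nabla_eP\phi)^2\le\Gamma_e^\beta\calE^\beta(\phi)$.
\item[(c)] $\sum_wx_{vw}(\phi_w-(P\phi)_v)^2\le\gamma_v\calE(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $(\nabla_f\phi^i)_f$ are orthonormal for the weights $x_f$, so $\sum_ex_e\Gamma_e=\sum_i\theta_i^2$. Together with the symmetry of $T$, this gives~(a). Expanding $\phi$ in the eigenbasis gives $\nabla_eP\phi=\sum_fx_fT(e,f)\nabla_f\phi$, and (b) follows by Cauchy--Schwarz. For~(c), put $\xi=(I\pm P)\phi$. Then $\sum_w\rho_w\xi_w^2\le2\calE(\phi)$ and
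\[
 \phi_w-(P\phi)_v=\xi_w-\bigl((P\phi)_v\pm(P\phi)_w\bigr).
\]
Now use $(a-b)^2\le2a^2+2b^2$ and~(b).
\end{proof}

The next lemma deletes the ends of an edge and restores all other degrees. It controls both the energy of the correction and its relative size on each edge.

\begin{lemma}\label{lem:reroute}
There is an absolute constant $\delta_0>0$ with the following property. Use the sign $+$, and let $e=uv$ be an edge with $\rho_u=\rho_v=1$ and
\[
 \delta:=\sqrt{\gamma_u}+\sqrt{\gamma_v}+\sqrt{\Gamma_e}\le\delta_0 .
\]
Then there are numbers $t_f$, indexed by the edges disjoint from $e$, such that $|t_f|\le10\delta$,
\[
 \sum_{f\ni w}x_ft_f=x_{uw}+x_{vw}\quad(w\ne u,v),\qquad\text{and}\qquad
 \sum_fx_f(1+\beta_f)t_f^2\le(1+O(\delta))\Gamma_e^\beta .
\]
\end{lemma}

\begin{proof}
Note that $x_e\le\gamma_u/4\le\delta^2/4$. Put $\omega_f=x_f/(1+\beta_f)$. For a function $\phi$ on the vertices other than $u$ and $v$, let
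\[
 \ell(\phi)=\sum_{w\ne u,v}(x_{uw}+x_{vw})\phi_w,\qquad \calE'(\phi)=\sum_{f\cap e=\emptyset}\omega_f(\nabla_f\phi)^2 .
\]
Let $X_u$ be the value of $\phi$ at a random vertex $w\ne u,v$, chosen with probability $x_{uw}/(1-x_e)$, and define $X_v$ likewise. Let $Y$ be $X_u$ or $-X_v$, each with probability $1/2$. We first show that
\begin{equation}\label{eq:deleted}
 \ell(\phi)^2\le(1+O(\delta^2))\Gamma_e^\beta\calE'(\phi),\qquad \Var Y\le O(\delta^2)\calE'(\phi).
\end{equation}
Extend $\phi$ by $\phi_u=-\E X_u$ and $\phi_v=-\E X_v$, and put $s=\E X_u+\E X_v$. Then $\ell(\phi)=(1-x_e)s$ and $\nabla_eP\phi=(1-2x_e)s$. Lemma~\ref{lem:spectral}(b) and~(c) give
\[
 s^2\le4\Gamma_e\calE(\phi),\qquad (1-x_e)(\Var X_u+\Var X_v)\le(\gamma_u+\gamma_v)\calE(\phi).
\]
The edges meeting $e$ contribute $(1-x_e)(\Var X_u+\Var X_v)+x_es^2$ to $\calE(\phi)$, which is at most $\delta^2\calE(\phi)\le2\delta^2\calE^\beta(\phi)$. Hence $\calE^\beta(\phi)\le\calE'(\phi)/(1-2\delta^2)$. Now \eqref{eq:deleted} follows from the second inequality in Lemma~\ref{lem:spectral}(b) and from $\Var Y=(\Var X_u+\Var X_v)/2+s^2/4$.

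We minimize $\sum_fJ_f^2/(2\omega_f)$ subject to $|J_f|\le10\delta\omega_f$ and $\sum_{f\ni w}J_f=x_{uw}+x_{vw}$, and then take $t_f=J_f/x_f$. By the minimax theorem, the minimum, understood as $+\infty$ if there is no feasible $J$, equals
\[
 \sup_\phi\bigl(\ell(\phi)-\calK(\phi)\bigr),\qquad\text{where}\quad
 \calK(\phi)=\sum_{f\cap e=\emptyset}\omega_f\kappa(\nabla_f\phi),\quad
 \kappa(y)=\max_{|z|\le10\delta}(yz-z^2/2).
\]
It suffices to bound this supremum by $\frac12(1+O(\delta))\Gamma_e^\beta$. We have $\kappa(y)\ge\frac12\min\{y^2,10\delta|y|\}$.

Fix $\phi$. For $j\ge0$, let $\pi_j$ be the odd continuous function with slope $1$ where $j\delta<|y|<(j+1)\delta$ and slope $0$ elsewhere. For an edge $f=ww'$, the numbers $\nabla_f\pi_j(\phi)=\pi_j(\phi_w)-\pi_j(-\phi_{w'})$ have a common sign, sum to $\nabla_f\phi$, and are at most $2\delta$ in absolute value. Let $y_0$ be a median of $Y$, and let $\pi$ be the sum of the $\pi_j$ with $|j-\lfloor|y_0|/\delta\rfloor|\le2$. Then $|\nabla_f\pi(\phi)|\le\min\{|\nabla_f\phi|,10\delta\}$. It follows that
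\begin{equation}\label{eq:slices}
 \calE'(\pi(\phi))\le2\calK(\phi),\qquad \sum_j\calE'(\pi_j(\phi))\le2\calK(\phi).
\end{equation}

The function $Q(y)=y-\pi(y)$ is odd, $1$-Lipschitz, and constant on $[y_0-2\delta,y_0+2\delta]$. For $i\in\mathbb Z$, let $p_i$ be the probability that $[i\delta,(i+1)\delta]$ lies between $y_0$ and $Y$. Then
\[
 |\ell(Q(\phi))|=(1-x_e)\,|\E Q(X_u)-\E Q(-X_v)|\le2\,\E|Q(Y)-Q(y_0)|\le2\delta\sum_ip_i .
\]
If $\pi_j$ has slope $1$ on the $i$th interval, then $\Var\pi_j(Y)\ge p_i\delta^2/2$, because $y_0$ is a median. Each $j$ arises from two values of $i$. As $\pi_j$ is odd, \eqref{eq:deleted} applied to $\pi_j(\phi)$ gives $\Var\pi_j(Y)\le O(\delta^2)\calE'(\pi_j(\phi))$. So $\sum_ip_i=O(\calK(\phi))$ by \eqref{eq:slices}. Finally, we apply \eqref{eq:deleted} to $\pi(\phi)$ and obtain
\[
 \ell(\phi)-\calK(\phi)\le\sqrt{2(1+O(\delta^2))\Gamma_e^\beta\calK(\phi)}-(1-O(\delta))\calK(\phi)\le\tfrac12(1+O(\delta))\Gamma_e^\beta .\qedhere
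\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy}}

Choose absolute constants
\[
 0<\tau_1\ll\frac1L\ll\frac1\Lambda\ll\ve\ll\frac1K\ll1,
\]
meaning that each is sufficiently small in terms of those on its right, and put $A=\exp(L)$. For $\sigma\in(0,1]$, define
\[
 \tau_\sigma=\tau_1\sigma,\qquad \eta=\ve\sigma^{1/2},\qquad \lambda=\Lambda(2-\sigma^{1/4}),\qquad c=4\sigma(2-\sigma^{1/4}).
\]
Then $\Lambda\le\lambda\le2\Lambda$, $c\le\min\{4,8\sigma\}$, and $A\tau_\sigma\le\min\{\eta,\sigma\}$.

Fix a nondecreasing $C^3$ function $g_0$ that equals $0$ on $(-\infty,0]$, $t^6$ on $[0,1/2]$, and $1$ on $[1,\infty)$. Put $g(t)=g_0(t/L)$. As $L$ is large,
\begin{equation}\label{eq:g}
 2\Lambda(|g'|+|g''|)\le\ve g^{2/3},\qquad 2\Lambda|g''+g'''|\le1 .
\end{equation}
Define $\psi(y)=\lambda y\,g(\log(y/\tau_\sigma))$, with $\psi(0)=0$, and put
\[
 \Pi(x)=\sum_e\psi(x_e),\qquad \Phi_\sigma(x)=S(x)-\frac m2-\Pi(x)-cm+10\Lambda .
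\]
We prove by induction on even $m\ge40$ that
\begin{equation}\label{eq:claim}
 H(x)\ge\Phi_\sigma(x)\qquad\text{for all }x\in\calP(V)\text{ and }\sigma\in(0,1].
\end{equation}
This implies the theorem. Indeed, if $\tau>\tau_1$, then Lemma~\ref{lem:crude} suffices. Otherwise $m\ge1/\tau\ge40$, and for $\sigma=\tau/\tau_1$ we have $\Pi(x)=0$ and $c\le8\tau/\tau_1$.

\paragraph{Step 1: a minimal counterexample.}
For $\sigma=1$ we have $c=4$, so Lemma~\ref{lem:crude} gives \eqref{eq:claim} when $m\ge10\Lambda$. It also does so when $40\le m<10\Lambda$. In that case the entries below $A\tau_1$ have total weight at most $m/4$, and so $\Pi(x)\ge\Lambda m/4\ge10\Lambda$.

Call an odd set \emph{wide} if both it and its complement have at least $40$ vertices. Suppose that $y\in\calP(V)$ has a tight wide set. The two contractions have $m+2$ vertices in total, and their penalties $\Pi$ sum to at most $\Pi(y)+2\lambda$. By Lemma~\ref{lem:tight} and induction,
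\begin{equation}\label{eq:bonus}
 H(y)-\Phi_\sigma(y)\ge10\Lambda-2\lambda-1-2c\ge5\Lambda .
\end{equation}

Assume that \eqref{eq:claim} fails for some $\sigma_0$. Let $(x,\sigma)$ minimize $H(x)-\Phi_\sigma(x)$ on $\calP(V)\times[\sigma_0,1]$. The minimum is negative, so $\sigma<1$ and no wide set is tight for $x$. For $x_f>0$, evaluate $g$ and its derivatives at $\log(x_f/\tau_\sigma)$, and write
\[
 g_f=g,\qquad b_f=\lambda g',\qquad \beta_f=\lambda(|g'|+|g''|),\qquad M=\sum_fx_fg_f .
\]
Then $\psi'(x_f)=\lambda g_f+b_f$ and $0\le b_f\le\beta_f\le\ve g_f^{2/3}$. Since $\sigma<1$, minimality gives $\sigma\,\partial_\sigma\Phi_\sigma(x)\le0$, that is,
\begin{equation}\label{eq:time}
 \sum_fx_fb_f+\frac\Lambda4\sigma^{1/4}M+\sigma^{5/4}m\le cm .
\end{equation}

\paragraph{Step 2: the network.}
Call a pair $f$ \emph{heavy} if $x_f\ge\eta$. Heavy pairs have $g_f=1$, so their total weight is at most $M$. Let $W_1$ be the set of vertices at which the heavy pairs have total weight at least $1/3$. Let $W$ consist of $W_1$ and all $w\notin W_1$ such that $x_{wz}>\frac14x(z,V\setminus W_1)$ for some $z\in W_1$. Then $|W|\le5|W_1|\le30M$.

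Form a network from the pairs of positive weight that are neither heavy nor contained in $W$, omitting isolated vertices. We use the sign $+$ and the numbers $\beta_f$ above. Every $w\notin W$ has $\rho_w\ge2/3$. Call $w$ \emph{active} if $w\notin W$ and $\rho_w=1$. Put $\alpha_w=(1-K\sqrt{\gamma_w})_+$ for active $w$, and $\alpha_w=0$ otherwise. For an edge $e=uv$ of the network, put
\[
 a_e=\alpha_u\alpha_v\bigl(1-K\sqrt{\Gamma_e}\bigr)_+,\qquad \delta_e=\sqrt{\gamma_u}+\sqrt{\gamma_v}+\sqrt{\Gamma_e}.
\]
For all other pairs, put $a_e=\Gamma_e=0$. If $a_e>0$, then
\begin{equation}\label{eq:delta}
 \delta_e\le3(1-a_e)/K .
\end{equation}

\paragraph{Step 3: forcing an edge.}
Fix $e=uv$ with $a_e>0$. Then $m\ge1/\eta\ge42$, and Lemma~\ref{lem:reroute} applies, with all $|t_f|\le1/2$. Define $y$ by $y_e=1$, by $y_f=0$ on the other pairs meeting $e$, by $y_f=x_f(1+t_f)$ on the remaining network edges, and by $y_f=x_f$ elsewhere. Then $y\ge0$, and all its degrees equal $1$.

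We claim that every odd $U$ with $|U|<40$ satisfies $y(\partial U)\ge1$, with equality if $U$ is tight for $x$. If $U\subseteq W$, then $y(\partial U)=x(\partial U)$, since the pairs inside $W$ are unchanged. Next suppose that $U=\{w\}\cup U'$ with $w\notin W$ and $U'\subseteq W_1$. Put
\[
 \zeta=x(U',V\setminus W_1)=y(U',V\setminus W_1).
\]
By the definition of $W$, we have $x(w,U')\le\zeta/4$, and hence $y(w,U')\le\zeta/2$. The identity $x(\partial U)=1+x(\partial U')-2x(w,U')$ and its analogue for $y$ give $x(\partial U)\ge1+\zeta/2$ and $y(\partial U)\ge1$. If $U$ is tight for $x$, then $\zeta=0$ and $y(\partial U)=x(\partial U)$.

In the remaining case, $U$ contains two vertices outside $W_1$, and so $x(\partial U)\ge2(2/3-40\eta)>1$. If $U$ avoids $u$ and $v$, then similarly $y(\partial U)\ge2(2/3-80\eta)>1$. If $U$ contains exactly one of them, then $y(\partial U)\ge y_e=1$. If it contains both, then $y(\partial U)=y(\partial(U\setminus e))\ge1$ by the cases already treated. This proves the claim.

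Put $x(s)=x+s(y-x)$ and $q=q(s)=x_e+s(1-x_e)$. Only positive coordinates of $x$ move, and no wide set is tight for $x$. So the claim shows that $x(s)\in\calP(V)$ for all $s$ near $0$. Let $s_1\in(0,1]$ be maximal with $x(s_1)\in\calP(V)$. If $s_1<1$, then some wide set is tight for $x(s_1)$.

Write $\Psi(s)=H(x(s))-\Phi_\sigma(x(s))$ and $J(s)=\Phi_\sigma(x(s))-h(q(s))$. The sum $\Psi+J$ is concave, $J$ is differentiable at $0$, and $\Psi$ is minimal at $0$. Hence the left derivative of $\Psi+J$ at $0$ is at most $J'(0)$. As $\Psi(0)<0$, for $0<s\le s_1$ we get
\begin{equation}\label{eq:bregman}
 \Psi(s)<J(0)+sJ'(0)-J(s)=\sum_fD_f-q\log\frac q{x_e}-(1-q)\log\frac{1-q}{1-x_e}.
\end{equation}
Here $D_f=\chi(x_f(s))-\chi(x_f)-\chi'(x_f)(x_f(s)-x_f)$ for $x_f>0$, where $\chi(z)=z\log z+\psi(z)$. We bound the right side of \eqref{eq:bregman} in three parts.

First consider the edges disjoint from $e$. By \eqref{eq:g}, the function $z\psi''(z)$ is $1$-Lipschitz in $\log z$, and it is at most $\beta_f$ at $z=x_f$. Thus $\chi''\le(1+\beta_f)(1+O(\delta_e))/x_f$ between $x_f$ and $y_f$. By Lemma~\ref{lem:reroute}, these edges contribute at most $\frac12(1+C_1\delta_e)\Gamma_e^\beta$, where $C_1$ is an absolute constant that does not depend on $K$. This quantity is at most $1$.

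Second, the pairs that meet $e$ in one vertex are multiplied by $(1-q)/(1-x_e)$. So the terms coming from $z\log z$ on all pairs meeting $e$, together with the last two terms of \eqref{eq:bregman}, sum to
\[
 (1-q)\log\frac{1-q}{1-x_e}+q-x_e .
\]
This is at most $1$, and it equals $1-x_e$ at $s=1$.

Third, consider the terms coming from $\psi$ on these pairs. Since $\psi(z)/z$ is nondecreasing, a pair $f\ne e$ contributes at most $x_fb_f$, and such pairs contribute at most $2\ve$ in total. The pair $e$ contributes at most $\psi(q)\le\lambda$. At $s=1$, it contributes exactly $\psi(1)+x_eb_e-\lambda g_e-b_e$.

It follows that $\Psi(s_1)<2\Lambda+3$, so $s_1=1$ by \eqref{eq:bonus}. Applying the induction hypothesis to the restriction of $y$ to $V\setminus e$ gives $\Psi(1)\ge1+2c+\psi(1)$. Comparing this with \eqref{eq:bregman}, we conclude that
\begin{equation}\label{eq:one-edge}
 2c+x_e+\lambda g_e+b_e\le\sum_{f\cap e\ne\emptyset}x_fb_f+\frac12(1+C_1\delta_e)\Gamma_e^\beta ,
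\end{equation}
where the sum includes $f=e$.

\paragraph{Step 4: averaging.}
We multiply \eqref{eq:one-edge} by $a_ex_e$ and sum over $e$. For $K\ge6C_1$, inequality \eqref{eq:delta} gives $a_e(1+C_1\delta_e)\le1-(1-a_e)/2$ on every network edge. So Lemma~\ref{lem:spectral}(a) yields
\[
 \sum_ea_ex_e(1+C_1\delta_e)\Gamma_e^\beta\le\tr P^2+\sum_fx_f\beta_f\Gamma_f-\frac12\sum_fx_f(1-a_f)\Gamma_f .
\]
For $f=ww'$, we also have $\sum_{e\cap f\ne\emptyset}a_ex_e\le\alpha_w+\alpha_{w'}$. Therefore
\begin{equation}\label{eq:averaged}
 2c\sum_ea_ex_e+\sum_ea_ex_e^2\le\frac12\tr P^2+\sum_fx_fb_f+\sum_fx_fZ_f ,
\end{equation}
where
\[
 Z_f=(\alpha_w+\alpha_{w'}-1-a_f)b_f+\frac12\beta_f\Gamma_f-\lambda a_fg_f-\frac14(1-a_f)\Gamma_f .
\]

We check that $Z_f\le0$ whenever $x_f>0$. If $f$ is not in the network, then neither end is active, and $Z_f=-b_f$. Otherwise put $z=K\sqrt{\Gamma_f}$. Since $\alpha_w+\alpha_{w'}-1\le\alpha_w\alpha_{w'}$, the coefficient of $b_f$ is at most $\alpha_w\alpha_{w'}\min\{1,z\}$. If $z\ge1/2$, then $a_f\le1/2$ and $\Gamma_f\ge1/(4K^2)$, so
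\[
 Z_f\le\ve+\ve\Gamma_f/2-\Gamma_f/8\le0 .
\]
If $z<1/2$, then $\alpha_w\alpha_{w'}\le2a_f$ and $\Gamma_f\le z\le1-a_f$. Using $g_f^{2/3}z\le g_f+z^3$ and $z^3\le K^2(1-a_f)\Gamma_f$, we bound the first two terms of $Z_f$ by
\[
 3a_f\beta_fz+\ve(1-a_f)\Gamma_f\le3\ve a_fg_f+(3K^2+1)\ve(1-a_f)\Gamma_f .
\]
The last two terms absorb this, so again $Z_f\le0$.

Put $R=\sum_e(1-a_e)x_e$. Since $\sum_ex_e=m/2$, adding \eqref{eq:time} and \eqref{eq:averaged} gives
\begin{equation}\label{eq:final}
 \frac\Lambda4\sigma^{1/4}M+\sigma^{5/4}m\le2cR+\frac12\tr P^2-\sum_ea_ex_e^2 .
\end{equation}

\paragraph{Step 5: the error terms.}
Every network edge has weight less than $\eta$ and has an end outside $W$. Hence $\tr P^2\le3\eta m$, and the edges meeting $W$ contribute at most $\frac32\eta|W|$ to $\frac12\tr P^2$. Any other network edge $f=ww'$ satisfies
\[
 \frac1{\rho_w\rho_{w'}}-a_f\le\frac94(1-a_f),
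\]
because $a_f=0$ unless $\rho_w=\rho_{w'}=1$. It also satisfies $x_f\le A\tau_\sigma+\eta g_f\le\sigma+\eta g_f$. So the right side of \eqref{eq:final} is $O(\sigma R+\eta M)$.

At most $|W|+2M/\eta=O(M/\eta)$ vertices are not active. Moreover,
\[
 \sum_v\gamma_v\le4\Bigl(\frac32\eta m+|W|\Bigr)+4\tr P^2=O(\eta m+M).
\]
By Cauchy--Schwarz and Lemma~\ref{lem:spectral}(a),
\[
 R\le\sum_v(1-\alpha_v)+K\sum_ex_e\sqrt{\Gamma_e}
 =O\Bigl(\frac M\eta+K\sqrt{m(\eta m+M)}\Bigr)=O\Bigl(\frac{KM}\eta+K\sqrt\eta\,m\Bigr).
\]
Thus the right side of \eqref{eq:final} is
\[
 O\bigl(K\ve^{-1}\sigma^{1/2}M+K\ve^{1/2}\sigma^{5/4}m\bigr).
\]
As $1/\Lambda\ll\ve\ll1/K$, this is smaller than the left side. This contradiction proves \eqref{eq:claim}, and with it Theorem~\ref{thm:entropy}.\qed

\section{Proofs of the main results}\label{sec:proof-main}

We first deduce Theorem~\ref{thm:general}, and hence Theorem~\ref{thm:main}(1). Partitioning the edges at each vertex into $k$ random groups is also used, for oriented graphs, in~\cite[Lemma~3.2]{Lee}. Here we must in addition preserve Edmonds' inequalities.

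\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $d<2k$, then Petersen's theorem gives one $k$-factor, which suffices for large $C_k$. Otherwise, by deleting fewer than $k$ edge-disjoint $2$-factors, we may assume that $d=ks$ with $s$ even. This changes the main term by a factor $e^{O_k(1/d)}$ per vertex.

We construct a sequence of multigraphs on the edge set of $G$ in which each vertex $v$ has degree $j_vs$ for some $j_v\in\{1,\dots,k\}$. Let $x_{vw}$ be the multiplicity of $vw$ divided by $s$, so $x_{vw}\le\mu/s$. Let $Z$ be the number of edge sets that have degree $j_v$ at each $v$. Initially $Z=|\calF_k(G)|$. We maintain the condition
\begin{equation}\label{eq:invariant}
 x(\partial U)\ge1\qquad\text{whenever }\sum_{v\in U}j_v\text{ is odd},
\end{equation}
which is vacuous at the start because $k$ is even.

A \emph{split} at a vertex $v$ with $j_v\ge2$ replaces $v$ by two vertices $v'$ and $v''$. It gives $s$ of the edges at $v$ to $v'$ and the rest to $v''$. A split never increases $Z$. Call it \emph{admissible} if every cut separating $v'$ from $v''$ has weight at least $1$. Admissible splits preserve \eqref{eq:invariant}.

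An admissible split exists at every $v$ with $j_v\ge2$. Indeed, all degrees are even, so an Euler tour of the component of $v$ breaks into $j_vs/2\ge s$ closed trails from $v$ to $v$. Giving $v'$ one end of each of $s$ such trails produces $s$ edge-disjoint trails from $v'$ to $v''$.

Call $v$ \emph{safe} if every partition $(U,U')$ of the other vertices satisfies
\[
 x(U,U')\ge\min\{x(v,U),x(v,U')\}.
\]
At a safe vertex every split is admissible. To see this, note that the cut defined by $U\cup\{v'\}$ has weight $x(v',U')+x(v'',U)+x(U,U')$, where the first term is at least $1-x(v,U)$ and the second is at least $1-x(v,U')$. A uniformly random split at a vertex with $j_v=j$ multiplies $Z$ in expectation by
\[
 p_j=s\binom{(j-1)s}{j-1}\Big/\binom{js}{j},\qquad\text{and}\qquad p:=\prod_{j=2}^kp_j=s^k\Big/\binom{ks}{k}\ge e^{-k}.
\]
So, as long as some vertex with $j_v=j\ge2$ is safe, we choose a split there after which $Z$ is at most $p_j$ times its previous value.

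When this stops, there are at most $kn$ vertices. Apply Lemma~\ref{lem:spectral} with the sign $-$ and $\rho_v=j_v\ge1$. We have $\tr P^2\le kn\mu/s$, and so $\sum_v\gamma_v\le8kn\mu/s$. If $v$ is not safe, take a partition with $x(U,U')<a:=x(v,U)\le x(v,U')$, and let $\phi$ be the indicator of $U$. Then $\calE(\phi)<2a$, while the left side of Lemma~\ref{lem:spectral}(c) equals $a(1-a/\rho_v)\ge a/2$. Hence $\gamma_v>1/4$. It follows that at most $32kn\mu/s$ vertices still have $j_v\ge2$. We finish by splitting these with arbitrary admissible splits.

The final multigraph is $s$-regular on $kn$ vertices, and its number $Z^*$ of perfect matchings satisfies
\[
 Z^*\le|\calF_k(G)|\,p^n\exp(32k^2n\mu/s).
\]
By \eqref{eq:invariant} and Edmonds' theorem, its weighting $x$ lies in the perfect matching polytope. Sample a matching attaining $H(x)$, and choose uniformly among the parallel copies of each of its edges. Theorem~\ref{thm:entropy} then gives
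\[
 \log Z^*\ge H(x)+\sum_fx_f\log(sx_f)\ge\frac{kn}2(\log s-1)-\frac{Ckn\mu}s .
\]
Since $1/p=e^{O_k(1/d)}k^k/k!$ and $s=d/k$, the theorem follows.
\end{proof}

For the construction, we use the enumeration of Bender and Canfield~\cite{Bender-Canfield}. The number of simple graphs with bounded degrees $f_v$ summing to $2t\to\infty$ is
\[
 (1+o(1))\,e^{-\theta-\theta^2}\,\frac{(2t-1)!!}{\prod_vf_v!},\qquad \theta=\frac1{2t}\sum_v\binom{f_v}2 .
\]
By the pairing model, the last fraction in the product is an upper bound for every degree sequence.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Fix an integer $b\ge2$, put $q=2r+2-b$, and let $r\to\infty$. Let $G$ be the Cartesian product of $K_q$ and $K_b$. It is $2r$-regular, has $n=qb$ vertices, and consists of $b$ copies of $K_q$ joined in pairs by perfect matchings.

Suppose that a $2$-factor uses $\ell_{ij}$ edges between copies $i$ and $j$. Then each $\ell_i=\sum_{j\ne i}\ell_{ij}$ is even, and there are at most $\prod_{i<j}q^{\ell_{ij}}/\ell_{ij}!$ choices for these edges. Put
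\[
 N_q=2^{-q}(2q-1)!!=(\sqrt2+o(1))(q/e)^q .
\]
The number of completions inside copy $i$ is at most $2^{\ell_i-q}(2q-\ell_i-1)!!$. This is at most $N_q(4e/q)^{\ell_i/2}$, because the $\ell_i/2$ largest factors of $(2q-1)!!$ have geometric mean at least $q/e$. For fixed $\ell_i$ we have $\theta\to1/2$, so the number of completions is at most $(e^{-3/4}+o(1))N_q(2/q)^{\ell_i/2}$. By dominated convergence,
\[
 \limsup_{r\to\infty}\frac{|\calF_2(G)|}{(e^{-3/4}N_q)^b}
 \le\sum_{\text{all }\ell_i\text{ even}}\ \prod_{i<j}\frac{2^{\ell_{ij}}}{\ell_{ij}!}
 =2^{-b}\sum_{z\in\{\pm1\}^b}\exp\Bigl(2\sum_{i<j}z_iz_j\Bigr).
\]
The last sum equals $e^{b(b-1)}\sum_{i=0}^b\binom bi e^{-4i(b-i)}$, which is at most $3e^{b(b-1)}$. Also, $(2r/e)^n=(1+o(1))(q/e)^{qb}e^{b(b-2)}$. So for large $r$,
\[
 \frac{|\calF_2(G)|}{(2r/e)^n}\le4\left(\frac{e^{1/4}}{\sqrt2}\right)^b=4e^{-2c_0b}.
\]
Taking $n$th roots and letting $b$ grow slowly with $r$ gives the bound. Disjoint unions of copies of $G$ have arbitrarily large order and satisfy the same bound.
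\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Take a path on $n-4$ vertices and replace each edge by a bundle of $r$ parallel edges. At each end, add two new vertices, join each of them to that end by $r/2$ edges, and join them to each other by $3r/2$ edges. The resulting multigraph is $2r$-regular.

A $2$-factor meets every cut in an even number of edges, so it uses $0$ or $2$ edges of each bundle on the path. Used and unused bundles must alternate, which leaves at most two patterns. There are $5r$ edges outside the path, so the number of $2$-factors is at most $2^{5r+1}\binom r2^{n/2}$. Since $\binom r2<r^2/2$, this is at most $(r/\sqrt2)^n$ for large $n$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:main} determines the order of the error term in the lower bound, but the constant $C$ from our proof is very large. The extremal examples we expect are cliques with just enough edges between them that their individual parity constraints cost almost the full factor $2$. We have not been able to prove that these are extremal.

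\begin{conjecture}
Every $n$-vertex $2r$-regular simple graph $G$ satisfies
\[
 |\calF_2(G)|\ge\left(e^{-(c_0+o_r(1))/r}\,\frac{2r}{e}\right)^n,\qquad c_0=\frac{2\log2-1}8 .
\]
\end{conjecture}

A proof would have to use the evenness of the degrees until the end of the argument. Our induction finishes with Lemma~\ref{lem:crude}, which loses a constant factor for every $r$ vertices of the original graph.

For multigraphs, the upper bound in~\cite[Conjecture~5.2]{Lee} is true: each edge lies in two stars, so Shearer's inequality~\cite{Shearer} gives $|\calF_2(G)|\le\binom{2r}2^{n/2}\le(\sqrt2\,r)^n$. The correct lower bound remains open. In view of Proposition~\ref{prop:counter}, we ask whether every $n$-vertex $2r$-regular multigraph without loops has at least $\left((1-o_r(1))r/\sqrt2\right)^n$ distinct $2$-factors.

\end{document}
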